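\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rej}{\operatorname{rej}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}

\title[Impossibility of Cheeger inequalities]{On the impossibility of Cheeger inequalities for simplicial complexes}
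\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cheeger inequality recognizes expander graphs by means of an eigenvalue. We prove that, unless $\PP=\NP$, no quantity computable in polynomial time can do the same for simplicial complexes. For every $k\geq1$ it is $\NP$-hard to distinguish bounded-degree $(k+1)$-complexes whose $k$-th Cheeger number is polynomially small from those that are coboundary expanders in every dimension. The same holds for closed manifolds, and for the top boundary Cheeger number as soon as three facets may share a face. Without any complexity assumption, we also construct coboundary expanders that are isospectral to complexes with the smallest possible order of positive expansion.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
In a graph of maximum degree $D$, the Cheeger number $h$ and the spectral gap $\lambda$ satisfy
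\[ 2h\geq\lambda\geq \frac{h^2}{2D} \]
\cite{alon,alonmilman}. Two features make this useful. The number $\lambda$ can be computed in polynomial time, and along a family of bounded degree it stays away from zero exactly when $h$ does. Expanders can therefore be recognized, even though $h$ itself is hard to compute.

A simplicial complex has a Cheeger number $h^k$ in each dimension, defined with $\Z_2$ cochains \cite{LM,gromov,DK}, and $h^0$ is the Cheeger number of its graph. The obvious partner for $h^k$ is the spectral gap of the $k$-th Laplacian. Gundert and Wagner \cite{GW} showed that one half of the expected inequality fails for this choice, and Steenbergen, Klivans and Mukherjee \cite{SKM} showed that both halves fail. The latter authors also proved a Cheeger inequality for the boundary Cheeger number $h_m$ of an orientable non-branching $m$-complex. They asked what happens in intermediate dimensions, for higher eigenvalues, and on manifolds.

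These counterexamples concern one eigenvalue of one operator. They leave open whether something else would work, such as another operator, a semidefinite program, or an invariant computed by linear algebra over $\Z_2$. Kozlov and Meshulam \cite[Section 7]{KM} call the efficient estimation of the expansion of a complex a major challenge. We show that the obstacle is not the choice of invariant.

\subsection{Main Results}
Say that a numerical invariant $\Phi$ \emph{satisfies a Cheeger inequality} with $h^k$ on a class of complexes if
\begin{equation}\label{eq:cheeger}
 a(h^k(X))\leq\Phi(X)\leq b(h^k(X))
\end{equation}
for all $X$ in the class with $h^k(X)>0$, where $a,b:(0,\infty)\to(0,\infty)$ are nondecreasing and $b(t)\to0$ as $t\to0$. The functions $a$ and $b$ are otherwise arbitrary.

Our main result, Theorem \ref{main}, is the following. For each $k\geq1$ there are $c,\varepsilon>0$ such that, given a $(k+1)$-complex $X$ with $n$ vertices, bounded vertex degree and no reduced $\Z_2$ cohomology below the top dimension, it is $\NP$-hard to decide between
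\[ h^k(X)\leq n^{-\varepsilon}\qquad\text{and}\qquad h^0(X),\dots,h^k(X)\geq c. \]
Consequently, \emph{on complexes of bounded degree, some invariant computable in polynomial time satisfies a Cheeger inequality with $h^k$ if and only if $\PP=\NP$}. Moreover, unless $\NP=\coNP$, coboundary expansion does not in general have short proofs.

It is essential here that $c$ is a constant. Hardness of approximating $h^k$ within some ratio, however large, is compatible with \eqref{eq:cheeger}, since the hard instances might all be poor expanders. One side of the reduction has to produce true high-dimensional expanders.

The theorem also holds for closed orientable $m$-manifolds with $m\geq2k+3$. It holds for $h_m$ when each $(m-1)$-simplex has at most three cofaces (Theorem \ref{boundary}), so the bound of two cofaces in the positive result of \cite{SKM} is the exact limit. For invariants determined by the Laplacian spectra and the integral homology no complexity assumption is needed (Theorem \ref{isospectral}).

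The proof rests on a positive result, Theorem \ref{embedding}. Every bounded-degree graph is contained in a bounded-degree coboundary expander of polynomial size. As a result, the expansion of any sparse matrix over $\Z_2$ is, up to constants, the top Cheeger number of a bounded-degree complex that expands in all lower dimensions.

\subsection{Related Work}
Cheeger-type inequalities for a different constant, defined by partitions of the vertices, are proved in \cite{PRT,GS}. Our results do not concern that constant. Evra and Kaufman \cite{EK} give local sufficient conditions for cosystolic expansion. Our complexes have vanishing cohomology, so Theorem \ref{main} applies to cosystolic expansion as well. Bounded-degree coboundary expanders were constructed in dimension two by Chapman and Lubotzky \cite{CL} and by Kaufman, Oppenheim and Weinberger \cite{KOW}, and in all dimensions by OpenAI \cite{OAIexp}. We use these as building blocks.

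Several techniques are borrowed. The encoding of formulas by power sums, and its analysis through Hankel matrices and valuations, come from OpenAI's hardness proof for the closest vector problem \cite{OAIcvp}. Lemma \ref{moments} is a homogeneous variant, which we prove in full. Appendix A adapts standard tools for probabilistically checkable proofs \cite{LFKN,AS,ALMSS,PY}. The strong and smooth form that we need is close to \cite{GGK,paradise}, and Cowtan and Ide \cite{CI} have used linear proofs of this kind to obtain relative expansion for quantum codes. Turning sparse matrices into complexes and manifolds is in the spirit of Freedman and Hastings \cite{FH}. Theorem \ref{isospectral} combines a gadget of Cai--F\"urer--Immerman type \cite{CFI,AD} with transplantation \cite{buser}.

\section{Main Results}
\subsection{Complexes and Cheeger Numbers}
All complexes are finite, and coefficients are in $\Z_2$ unless stated otherwise. In intermediate steps we allow regular cell complexes. The words \emph{face} and \emph{coface} refer to codimension one. The \emph{degree} of a complex is the largest number of cells that contain, or are contained in, a single cell. Implied constants depend only on the fixed dimensions $k,m$ and on the implied constants in the hypotheses. We write $a\approx b$ if $\min\{1,a\}$ and $\min\{1,b\}$ are within a constant factor of each other.

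A \emph{normed complex} $\cA$ is a cochain complex of finite $\Z_2$-vector spaces, each with a subadditive norm. Subcomplexes carry the restricted norm, quotients the quotient norm, and direct sums the sum of the norms.

\begin{definition}
The $j$-th \emph{Cheeger number} of $\cA$ is
\[ h^j(\cA)=\min_{f\in\cA^j\setminus\im\delta}\ \frac{\norm{\delta f}}{\min_{g}\norm{f+\delta g}}, \]
where an empty minimum is $\infty$. We put $\kappa^j=1/h^j$. For a cell complex $X$, the numbers $h^j(X)$ and $\kappa^j(X)$ refer to the reduced cochain complex with the Hamming norm.
\end{definition}

The value of $h^j$ on a direct sum is the minimum over the summands. For pure complexes of bounded degree, the weighted norms common in the literature change $h^j$ only by a constant factor.

\begin{definition}
The top \emph{boundary Cheeger number} of an $m$-complex $X$ and the Cheeger number of a matrix $A$ over $\Z_2$ are
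\[ h_m(X)=\min_{0\neq\phi\in C_m(X)}\frac{\norm{\partial\phi}}{\norm{\phi}},\qquad h(A)=\min_{x\neq0}\frac{\norm{Ax}}{\norm{x}}. \]
For an integer matrix, $h(A)$ refers to its reduction modulo 2. A matrix is \emph{sparse} if it has no zero row and has $O(1)$ nonzero entries in each row and column.
\end{definition}

\subsection{Linear Systems}
We reach sparse matrices through systems with large alphabets.

\begin{definition}
A \emph{linear system} $\cS$ consists of variables $v$, each taking values in a $\Z_2$-vector space $W_v$, and a list of constraints $e$ with positive rational probabilities $p_e$. A constraint involves at most three variables and requires their values to lie in a subspace $W_e\subseteq\bigoplus_{v\in e}W_v$. Every variable is involved in some constraint. For an assignment $x$, put
\[ \rej(x)=\Pr_e[x|_e\notin W_e],\qquad \wt(x)=\Pr_e[x|_e\neq0],\qquad h(\cS)=\min_{x\neq0}\frac{\rej(x)}{\wt(x)}. \]
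The \emph{width} of $\cS$ is $\max_v\dim W_v$. Its \emph{size} is the larger of the width and $\max_e1/p_e$.
\end{definition}

Note that $h(\cS)\leq1$. The following is proved in Appendix A.

\begin{proposition}\label{sparsify}
From a linear system $\cS$ one can construct, in polynomial time, a sparse matrix $A$ over $\Z_2$ with at most three ones in each row and $h(A)\approx h(\cS)$. The running time is measured in terms of the size of $\cS$ and the length of its description.
\end{proposition}

\subsection{Preliminary Results}
We need known expanders in the following form.

\begin{theorem}[\cite{OAIexp}; \cite{KOW} for $k=1$]\label{tower}
For each $k\geq1$ there are simplicial complexes $Q_0,Q_1,\dots$ of bounded degree with $h^j(Q_t)=\Omega(1)$ for $0\leq j\leq k$, and simplicial maps $Q_{t+1}\to Q_t$. The maps are injective on each simplex, and each vertex has exactly $g$ preimages, for a constant $g\geq2$. The first $t$ complexes and maps can be constructed in time $2^{O(t)}$.
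\end{theorem}

The degree and expansion bounds are the main theorem of \cite{OAIexp}, with $d=\max\{3,k+1\}$. The rest is immediate from the definition of those complexes. They are $d$-skeleta of coset complexes of the groups
\[ G_t=\{M\in\mathrm{SL}_{2d+1}(\F_q[s]/(s^{t+2})):M\text{ is upper unitriangular modulo }s\}, \]
for a fixed prime $q$, with respect to fixed finite subgroups on which reduction is injective. The map $G_{t+1}\to G_t$ is onto, has kernel of order $q^{(2d+1)^2-1}$, and preserves the types of vertices. By passing to a subsequence we may make $g$ larger than any given constant.

The next three lemmas show how Cheeger numbers behave under extensions, local changes and fibrations.

\begin{lemma}\label{exact}
Let $\cA'$ be a subcomplex of a normed complex $\cA$, and let $\cA''=\cA/\cA'$. Suppose that $\norm{\delta f}\leq D\norm f$ on $\cA^j$ and $\cA^{j+1}$. Then, whenever the terms on the right are finite,
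\begin{enumerate}
\item $\kappa^j(\cA)\leq\kappa^j(\cA'')+\kappa^j(\cA')\,(1+D\kappa^j(\cA''))$,
\item $\kappa^j(\cA'')\leq\kappa^j(\cA)\,(1+D\kappa^{j+1}(\cA'))$.
\end{enumerate}
In particular, $h^j(\cA)\approx h^j(\cA'')$ if $\kappa^j(\cA')$ and $\kappa^{j+1}(\cA')$ are $O(1)$.
\end{lemma}
\begin{proof}
(1) Let $f\in\cA^j$. Correcting its image in $\cA''$ and lifting, we get $f+\delta g=f'+e$ with $f'\in\cA'$ and $\norm e\leq\kappa^j(\cA'')\norm{\delta f}$. Then $\norm{\delta f'}\leq\norm{\delta f}+D\norm e$, and we correct $f'$ in $\cA'$.

(2) Lift $f''\in\cA''^{\,j}$ to $f$, and write $\delta f=e+u$ with $u\in\cA'$ and $\norm e=\norm{\delta f''}$. Since $\delta u=\delta e$, we have $u=\delta g+e'$ with $g\in\cA'$ and $\norm{e'}\leq D\kappa^{j+1}(\cA')\norm e$. Now $f+g$ is a lift of $f''$ with coboundary $e+e'$. Correct it in $\cA$ and project to $\cA''$.
\end{proof}

\begin{lemma}\label{local}
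Let $Z\subseteq Z'$ have bounded degree. Suppose that $Z'$ is obtained from $Z$ in $O(1)$ rounds. In each round, complexes $U$ with $O(1)$ cells are attached along subcomplexes $U_0$, the sets $U\setminus U_0$ are disjoint, and $H^j(U,U_0)=H^{j+1}(U,U_0)=0$. Then $h^j(Z')\approx h^j(Z)$. The same conclusion holds if $Z'$ is the barycentric subdivision of $Z$.
\end{lemma}
\begin{proof}
The relative cochain complex of a round is a direct sum of complexes of bounded size that are exact in dimensions $j$ and $j+1$. So its $\kappa^j$ and $\kappa^{j+1}$ are $O(1)$, and Lemma \ref{exact} applies. For the last claim, subdivide one end of $Z\times[0,1]$. The result is obtained from either end by attaching the prisms $\sigma\times[0,1]$, in order of dimension, along contractible subcomplexes.
\end{proof}

Let $T$ be a regular cell complex in which each cell has at most $D$ cofaces. Suppose that all its cells except one vertex $o$ are matched in pairs $(\sigma,\tau)$ with $\sigma$ a face of $\tau$, as in discrete Morse theory \cite{forman}. Call $\sigma$ a \emph{lower} cell and $\tau$ an \emph{upper} cell. A positive weight $w$ on the cells is \emph{steep} if every pair $(\sigma,\tau)$ satisfies
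\[ w(\tau)\geq w(\sigma),\qquad w(\sigma')\geq2D\,w(\sigma)\ \text{ for every lower face }\sigma'\neq\sigma\text{ of }\tau. \]

A \emph{family over $T$} assigns a regular cell complex $F_\sigma$ to each cell, and a map $\pi:F_\tau\to F_\sigma$ to each inclusion $\sigma\subseteq\tau$, compatibly with composition. We require that these maps carry closed cells isomorphically onto closed cells, and that each cell have $O(1)$ preimages. Gluing the products $\sigma\times F_\sigma$ by the maps $\pi$ gives the \emph{total complex} $E$. It is a regular cell complex. The faces of its cell $\tau\times\alpha$ are the cells $\tau\times\alpha'$ and $\sigma\times\pi(\alpha)$, where $\alpha'$ is a face of $\alpha$ and $\sigma$ is a face of $\tau$.

\begin{lemma}\label{fibred}
Suppose that $T$ and the $F_\sigma$ have bounded degree, and that $h^j(F_\sigma)=\Omega(1)$ for $0\leq j\leq k$. Suppose also that the number $w(\sigma)$ of vertices of $F_\sigma$ is a steep weight. Then $E$ has bounded degree and $h^j(E)=\Omega(1)$ for $0\leq j\leq k$.
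\end{lemma}
\begin{proof}
The degree bound follows from the description of the faces. Let $\cA$ be the reduced cochain complex of $E$ and $\cA'$ the subcomplex of cochains pulled back from $T$. The pullback of $f$ equals $f(\sigma)$ on $\sigma\times\alpha$ if $\alpha$ is a vertex, and is zero otherwise. So $\cA'$ is the reduced cochain complex of $T$ with the $w$-weighted Hamming norm.

We claim that $\kappa^j(\cA')\leq2$. Let $f$ be a $j$-cochain on $T$. If $j=0$, add a constant to make $f(o)=0$. If $j>0$, go through the pairs $(\sigma,\tau)$ with $\dim\tau=j$ in decreasing order of $w(\sigma)$, and add $\delta\sigma$ to $f$ if $f(\tau)\neq0$. By steepness this does not affect the upper cells already treated. We may therefore assume that $f$ is supported on lower cells. If $f(\sigma)\neq0$ and $\tau$ is the partner of $\sigma$, then either $\delta f(\tau)\neq0$, or $f(\sigma')\neq0$ for another face $\sigma'$ of $\tau$. Each $\sigma'$ arises in this way from at most $D$ cells $\sigma$, each of weight at most $w(\sigma')/(2D)$. Hence $\norm f\leq\norm{\delta f}+\frac12\norm f$, which proves the claim.

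The quotient $\cA/\cA'$ is filtered by the subcomplexes supported over cells of $T$ of dimension at least $i$. The $i$-th successive quotient is the direct sum, over the $i$-cells $\sigma$, of the complexes $C^*(F_\sigma)/\{\text{constants}\}$ shifted up by $i$. It has $\kappa^j=O(1)$ for $j\leq k$. Applying Lemma \ref{exact}(1) a bounded number of times finishes the proof.
\end{proof}

Next we attach a matrix to a complex. Let $A$ be sparse with entries in $\{0,1,2\}$. A \emph{placement} of $A$ in a simplicial complex $B$ assigns a vertex to each column. To each row it assigns a subtree with $O(1)$ edges that contains the vertices of the columns occurring in that row. Each vertex of $B$ may be used $O(1)$ times.

Given a placement, wedge a copy $\Sigma_v$ of the boundary of a $(k+1)$-simplex onto the vertex of each column $v$. For a row $e$, let $L_e$ be the union of its tree and the spheres of its columns. Choose a map $S^k\to L_e$ of degree $A_{ev}$ on each $\Sigma_v$. Let $R_e$ be a simplicial mapping cone of a simplicial approximation to this map, containing $L_e$ as a full subcomplex. The pairs $(R_e,L_e)$ can be taken from a fixed finite list. The integral homology of such a pair is a single copy of $\Z$, generated by a $(k+1)$-chain $c_e$ with $\partial c_e=\sum_vA_{ev}[\Sigma_v]$. Attaching all the $R_e$ gives a simplicial complex $B_A$.

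\begin{lemma}\label{attach}
Suppose that the simplexes of $B$ of dimension at least $j$ have $O(1)$ cofaces. Then $h^j(B_A)\approx h^j(B)$ if $j<k$, and $h^j(B_A)\approx\min\{h^k(B),h(A)\}$ if $j=k$. The integral homology of $B_A$ is that of $B$, plus the cokernel of $A^{\mathsf T}$ in dimension $k$ and its kernel in dimension $k+1$.
\end{lemma}
\begin{proof}
Let $[A]$ be the two-term complex with differential $A$ in dimensions $k$ and $k+1$. Restriction to $B$, together with evaluation on the chains $[\Sigma_v]$ and $c_e$, is a cochain map
\[ \widetilde C^*(B_A)\longrightarrow\widetilde C^*(B)\oplus[A]. \]
Modulo 2 these chains have disjoint nonempty supports outside $B$. So the map is onto, and the quotient norm is the Hamming norm. Its kernel has a subcomplex
\[ \bigoplus_e\{f\in C^*(R_e,L_e):f(c_e)=0\} \]
with quotient $\bigoplus_v\{f\in C^*(\Sigma_v,\mathrm{pt}):f([\Sigma_v])=0\}$. All these summands are exact and of bounded size. By Lemma \ref{exact}(1) the kernel has $\kappa^i=O(1)$ for all $i$, and the claims about $h^j$ follow from Lemma \ref{exact}. Dually, $C_*(B;\Z)$ and the chains $[\Sigma_v],c_e$ span a subcomplex of $C_*(B_A;\Z)$ with exact quotient. This gives the homology.
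\end{proof}

\subsection{Main Results}
We begin with the positive result.

\begin{theorem}\label{embedding}
Fix $k\geq1$. The following can be constructed in polynomial time.
\begin{enumerate}
\item Given a graph $G$ of bounded degree, a simplicial complex $B\supseteq G$ of bounded degree with $h^j(B)=\Omega(1)$ for $0\leq j\leq k$.
\item Given a sparse matrix $A$ over $\Z_2$, a pure simplicial $(k+1)$-complex $X$ of bounded degree with $h^j(X)=\Omega(1)$ for $0\leq j<k$ and $h^k(X)\approx h(A)$.
\end{enumerate}
\end{theorem}

The cone over $G$ would satisfy (1), except that its apex has large degree. We instead contract $G$ in logarithmically many rounds, and make each round thicker than the one before.

\begin{proof}
(1) Let $G'$ be the bipartite graph obtained by subdividing each edge of $G$ once. Identify each side of $G'$ with a set of leaves of the binary tree $\Theta$ of depth $L=O(\log|G|)$, $L\geq1$. Write $*$ for the root and $u_t$ for the ancestor at depth $t$ of a leaf $u$.

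Start with the square complex $\Theta\times\Theta$. For each edge $uv$ of $G'$, with $u$ on the first side, and each $0\leq t<L$, add an edge $\rho_t$ from $(u,v_t)$ to $(u_t,v)$. Add also a 2-cell $\tau_t$ bounded by
\[ \rho_t,\qquad u\times[v_t,v_{t+1}],\qquad\rho_{t+1},\qquad[u_t,u_{t+1}]\times v. \]
For $t=L-1$ the edge $\rho_{t+1}$ is omitted and $\tau_t$ is a triangle. Call the resulting complex $T$. The edges $\rho_0$ form a copy of $G'$. Every vertex used by the cells of $uv$ has first coordinate $u$ or second coordinate $v$, so $T$ has bounded degree. Let $D\geq2$ bound the number of cofaces of a cell of $T$.

For a vertex $a\neq*$ of $\Theta$, let $\bar a$ be the edge to its parent. Match the cells of $T$ in the pairs
\[ (\rho_t,\tau_t),\qquad(a\times\beta,\ \bar a\times\beta),\qquad(*\times a,\ *\times\bar a), \]
where $\beta$ is any cell of $\Theta$. Only $(*,*)$ is unmatched. Put $r_0(a)=r_0(\bar a)=L-\operatorname{depth}(a)$ and $r_0(*)=L$, and define
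\[ r(\rho_t)=r(\tau_t)=t,\qquad r(\alpha\times\beta)=L+r_0(\alpha)+r_0(\beta). \]
Then $0\leq r\leq3L$, the function $r$ does not decrease on passing to a face, and it is constant on each pair. Among the faces of an upper cell other than its partner, the only one with the same value of $r$ is the face $\bar a\times b$ of $\bar a\times\bar b$. That face is itself an upper cell. So every other lower face has strictly larger $r$.

Take the complexes of Theorem \ref{tower} with $g\geq2D$. Over the path with vertices $0,\dots,r$, consider the family with fibre $Q_t$ over the vertex $t$ and over the edge $[t-1,t]$. Let $Y_r$ be its total complex, which is the mapping telescope of $Q_r\to\dots\to Q_0$. Matching $t-1$ with $[t-1,t]$ makes the weight steep. By Lemma \ref{fibred}, $Y_r$ has bounded degree and $h^j(Y_r)=\Omega(1)$ for $j\leq k$, uniformly in $r$. Moreover $Y_r\subseteq Y_{r+1}$, and $Y_{r+1}$ has at least $g$ times as many vertices as $Y_r$.

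Now $F_\sigma=Y_{r(\sigma)}$, with the inclusion maps, is a family over $T$ with steep weight. By Lemma \ref{fibred} its total complex has bounded degree and the required expansion. It has $2^{O(L)}$ cells. It contains $T\times\{y\}$, and hence $G'$, for any vertex $y$ of $Y_0$. Take its barycentric subdivision, in which each edge of $G$ has become a path of length four. Add that edge and cone off the resulting pentagon. By Lemma \ref{local}, the complex $B$ so obtained proves (1).

(2) Let $G$ be the incidence graph of the rows and columns of $A$. Place $A$ in $B\supseteq G$ by giving each column its vertex and each row its star in $G$, and apply Lemma \ref{attach}. Passing to the $(k+1)$-skeleton does not change $h^j$ for $j\leq k$. Finally, enlarge each maximal simplex of lower dimension to a $(k+1)$-simplex using new vertices, and apply Lemma \ref{local}.
\end{proof}

We turn to the negative result.

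\begin{theorem}\label{main}
Fix $k\geq1$. There are constants $c,\varepsilon,D>0$ and a polynomial-time algorithm that converts a 3-CNF formula $\psi$ into a pure simplicial $(k+1)$-complex $X$ of degree at most $D$, with $h^j(X)\geq c$ for $0\leq j<k$, such that
\begin{enumerate}
\item if $\psi$ is unsatisfiable, then $h^k(X)\geq c$;
\item if $\psi$ is satisfiable, then $0<h^k(X)\leq n^{-\varepsilon}$, where $n$ is the number of vertices.
\end{enumerate}
For each fixed $m\geq2k+3$, the same holds with $X$ a closed orientable combinatorial $m$-manifold.
\end{theorem}

\begin{corollary}\label{nocheeger}
Fix $k\geq1$, and consider either class of complexes of degree at most $D$ in Theorem \ref{main}.
\begin{enumerate}
\item Some invariant, computable in polynomial time to any fixed precision, satisfies a Cheeger inequality with $h^k$ on this class if and only if $\PP=\NP$.
\item Unless $\NP=\coNP$, there is no system of certificates, of polynomial length and checkable in polynomial time, in which every complex with $h^0,\dots,h^k\geq c$ has a certificate and no large complex with $h^k\leq n^{-\varepsilon}$ has one.
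\end{enumerate}
\end{corollary}
\begin{proof}
In the construction below, padding $\psi$ makes $n$ as large as we wish. If $\Phi$ satisfies \eqref{eq:cheeger}, then $\Phi(X)\geq a(c)$ for unsatisfiable $\psi$, while $\Phi(X)\leq b(n^{-\varepsilon})<a(c)/2$ for satisfiable $\psi$. This decides satisfiability. Conversely, the statement $h^k(X)\leq t$ lies in the second level of the polynomial hierarchy, so if $\PP=\NP$ we can take $\Phi=h^k$. In (2), a certificate for $X$ would prove that $\psi$ is unsatisfiable.
\end{proof}

To prove Theorem \ref{main} we first build a linear system from $\psi$. Let $\psi$ have at most $N$ variables and between $1$ and $N$ clauses, where $N\geq2$ is a power of two. Put
\[ K=N^2,\qquad J=3NK^2, \]
and let $\F$ be the field with $16N^2K^2$ elements. Choose distinct $a_1,\dots,a_N\in\F$. Let $I$ consist of a symbol $0$ and all pairs $(C,\beta)$, where $C$ is a clause and $\beta$ is an assignment to the variables of $C$ that satisfies it.

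Let $\mathcal M$ be the space of tuples $\mu=(\Lambda_\tau)_{\tau\in I}$ of $\F[s]$-linear maps
\[ \Lambda_\tau:\{g\in\F[s][y]:\deg_yg\leq J\}\longrightarrow\F[s] \]
that satisfy the following conditions for all $0\leq j\leq J$:
\begin{enumerate}
\item[(M1)] $\deg\Lambda_\tau(y^j)\leq Nj$;
\item[(M2)] $\Lambda_0=\sum_\beta\Lambda_{C,\beta}$ for every clause $C$;
\item[(M3)] $(s-a_i)^j$ divides $\Lambda_{C,\beta}((y-\beta_i)^j)$ for every variable $i$ of $C$.
\end{enumerate}
These are linear conditions on polynomially many coefficients, so a basis of $\mathcal M$ over $\Z_2$ can be found in polynomial time.

Identify subsets of $I\times\F$ with vectors over $\Z_2$. For such a subset $x$, write $x^\tau=\{w:(\tau,w)\in x\}$. Say that $x$ \emph{represents} $\mu$ at $p\in\F$ if
\[ \Lambda_\tau(y^j)(p)=\sum_{w\in x^\tau}w^j\qquad(\tau\in I,\ 0\leq j\leq J), \]
with $0^0=1$. This is a $\Z_2$-linear condition on the pair $(\mu,x)$.

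\begin{lemma}\label{moments}
If $\psi$ is satisfiable, then some $\mu\in\mathcal M$ is represented at every point by a nonempty set of size at most $N+1$. Conversely, if a nonzero $\mu\in\mathcal M$ is represented by sets of size at most $K$ at half of the points or more, then $\psi$ is satisfiable.
\end{lemma}
\begin{proof}
Given a satisfying assignment $z$, take $Q\in\F[s]$ of degree less than $N$ with $Q(a_i)=z_i$. Put $\Lambda_\tau(g)=g(s,Q(s))$ for $\tau=0$ and for $\tau=(C,z|_C)$, and put $\Lambda_\tau=0$ otherwise. Then $\mu\in\mathcal M$. It is represented at $p$ by the pairs $(\tau,Q(p))$ with $\Lambda_\tau\neq0$.

Conversely, let $x_p$ represent $\mu\neq0$ at each $p\in P$, where $|x_p|\leq K$ and $|P|\geq8N^2K^2$.

\emph{Step 1: extending the functionals.} Fix $\tau$. The conditions $\Lambda_\tau(Ey^j)=0$ for $0\leq j<K$ are $K$ linear equations in the $K+1$ coefficients of a polynomial $E$ with $\deg_yE\leq K$. By (M1) and Cramer's rule they have a nonzero solution $E\in\F[s][y]$ with $\deg_sE\leq2NK^2$. For $p\in P$ we get
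\[ \sum_{w\in x_p^\tau}E(p,w)w^j=0\qquad(0\leq j<K), \]
so $E(p,w)=0$ on $x_p^\tau$ by the Vandermonde determinant. Hence $\Lambda_\tau(Ey^j)$ vanishes on $P$ for every $j\leq J-K$. Its degree is at most $2NK^2+NJ<|P|$, so it is zero.

Define an $\F(s)$-linear functional on $\F(s)[y]$ by $\Lambda'_\tau(g)=\Lambda_\tau(g\bmod E)$. It agrees with $\Lambda_\tau$ in degrees up to $J-K$. Let $M_\tau$ be the monic generator of the largest ideal on which $\Lambda'_\tau$ vanishes. Then $\deg M_\tau\leq K$, and $M_\tau=1$ exactly when $\Lambda'_\tau=0$.

Condition (M2) holds for the $\Lambda'_\tau$. Indeed, the difference of its two sides vanishes on the ideal generated by $M_0\prod_\beta M_{C,\beta}$, a polynomial of degree at most $9K$. It also vanishes in all degrees up to $J-K\geq9K$. It follows that, for each clause $C$,
\begin{equation}\label{eq:divides}
\text{each of the polynomials $M_0$, $M_{C,\beta}$ divides the product of the others.}
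\end{equation}

\emph{Step 2: locating the roots.} Extend the order of vanishing at $a_i$ to a valuation $\nu_i$ on an algebraic closure of $\F(s)$. We claim that
\begin{equation}\label{eq:pinned}
M_{C,\beta}(\alpha)=0\quad\Longrightarrow\quad\nu_i(\alpha-\beta_i)>0\ \text{ for every variable $i$ of $C$}.
\end{equation}
Let $d=\deg M_{C,\beta}\geq1$ and $u=y-\beta_i$. Let $U$ be the matrix of multiplication by $u$ on $\F(s)[y]/(M_{C,\beta})$ in the basis $1,u,\dots,u^{d-1}$. The matrices
\[ H_t=\big(\Lambda'_{C,\beta}(u^{t+l+l'})\big)_{0\leq l,l'<d} \]
satisfy $H_t=H_0U^t$. By the choice of $M_{C,\beta}$, the form $(g,g')\mapsto\Lambda'_{C,\beta}(gg')$ is nondegenerate on the quotient ring. So $\det H_0$ is a nonzero polynomial, and by (M1) its degree is at most $Nd(d-1)<NK^2$.

Take $t=NK^2$. Since $t+2K\leq J-K$, condition (M3) shows that $(s-a_i)^t$ divides every entry of $H_t$. Hence every entry of $U^t=H_0^{-1}H_t$ has positive valuation. The same is then true of its eigenvalues, and $(\alpha-\beta_i)^t$ is one of them. This proves \eqref{eq:pinned}.

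\emph{Step 3: reading off an assignment.} If all $\Lambda'_\tau$ were zero, the first $K$ power sums of every $x_p^\tau$ would vanish. Then $x_p=\emptyset$ for all $p\in P$, and $\mu=0$ by (M1). So some $\Lambda'_\tau$ is nonzero, and by (M2) we may take $\tau=(C,\beta)$. Let $\alpha$ be a root of $M_{C,\beta}$.

The numbers $\nu_i(\alpha)$ and $\nu_i(\alpha-1)$ cannot both be positive. By \eqref{eq:pinned}, therefore, $\alpha$ is not a root of $M_{C,\beta'}$ for any $\beta'\neq\beta$. By \eqref{eq:divides} it is a root of $M_0$. Hence, for every clause $C'$, it is a root of some $M_{C',\beta'}$. By \eqref{eq:pinned} these assignments $\beta'$ agree on common variables, and together they satisfy $\psi$.
\end{proof}

Lemma \ref{moments} separates small sets from large ones. The next lemma turns this into a gap whose upper end is a constant.

\begin{lemma}\label{system}
One can construct in polynomial time a linear system $\cS$ of size $N^{O(1)}$, with $h(\cS)\geq1/8$ if $\psi$ is unsatisfiable and $0<h(\cS)\leq1/N$ if $\psi$ is satisfiable.
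\end{lemma}
\begin{proof}
Let $Z\subseteq I\times\F$ be a random set that contains each element with probability $1/K$, pairwise independently. A sample space of polynomial size suffices: embed $I\times\F$ in a field of characteristic two, and pull back a fixed subset of density $1/K$ by a random map $\xi\mapsto a\xi+b$. A set $x$ meets $Z$ with probability at most $|x|/K$. If $|x|\geq K$, the probability is at least $1/2$, by the second moment inequality.

The variables of $\cS$ are $\mu\in\mathcal M$ and one set $x_p\subseteq I\times\F$ for each $p\in\F$. To choose a constraint, pick $p$ uniformly. With probability $1/2$, require that $x_p$ represent $\mu$ at $p$. Otherwise pick $Z$ and require that $x_p\cap Z=\emptyset$.

If all constraints hold, then every $x_p$ is empty, and so $\mu=0$ by (M1). Thus $h(\cS)>0$. If $\psi$ is satisfiable, Lemma \ref{moments} gives an assignment with $\wt=1$ and $\rej\leq(N+1)/(2K)\leq1/N$.

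Let $\psi$ be unsatisfiable, and take any assignment. Call $p$ \emph{costly} if $|x_p|>K$ or if $x_p$ does not represent $\mu$ at $p$. Given a costly $p$, the chosen constraint fails with probability at least $1/4$. If $\mu\neq0$, then at least half of the points are costly by Lemma \ref{moments}, so $\rej\geq1/8$. If $\mu=0$, then every $p$ with $x_p\neq\emptyset$ is costly, by the Vandermonde determinant. In that case $\wt$ is the proportion of such $p$, so $\rej\geq\wt/4$.
\end{proof}

The last ingredient passes from complexes to manifolds.

\begin{lemma}\label{thicken}
Let $X$ be a connected simplicial $(k+1)$-complex of bounded degree, and let $m\geq2k+3$. One can construct in polynomial time a closed orientable combinatorial $m$-manifold $M$ of bounded degree with $h^j(M)\approx h^j(X)$ for $0\leq j\leq k$.
\end{lemma}
\begin{proof}
Color the vertices of $X$ from a palette of bounded size, at least $m+2$, so that vertices at distance one or two get different colors. Let $S$ be the boundary of the cyclic $(m+1)$-polytope whose vertices are the colors. Any $k+2$ colors span a simplex of $S$. So the coloring is a simplicial map $\chi:X\to S$, injective on every closed vertex star.

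We use the standard handle decomposition of $S$ \cite[Chapter 6]{RS}. The handle of a simplex is the closed star of its barycenter in the second barycentric subdivision. Two handles meet only when one simplex contains the other, and the handles of a subcomplex form a regular neighborhood of it. For each $\sigma\in X$ take a copy $H_\sigma$ of the handle of $\chi(\sigma)$. When $\sigma\subset\tau$, glue $H_\sigma$ to $H_\tau$ as in $S$. Call the result $W$.

All simplexes comparable with $\sigma$ lie in the closed star of any vertex of $\sigma$, where $\chi$ is injective. Hence the gluing relation is transitive, and near $H_\sigma$ the complex $W$ is isomorphic to the regular neighborhood of the image of that star. So $W$ is a manifold with boundary, oriented by its map to $S$, in which $H_\sigma$ is a handle of index $\dim\sigma$. It contains the second barycentric subdivision $X''$.

Build $W$ from $X''$ by adding the handles in order of index. The ball $H_\sigma$ is attached along the union of $X''\cap H_\sigma$ and the sets $H_\tau\cap H_\sigma$ for $\tau\subsetneq\sigma$. A nonempty intersection of handles is a cone, and it meets $X''$ in a cone with the same apex. The nerve of this union is therefore a cone, and the union is contractible by the nerve theorem. Lemma \ref{local} gives $h^j(W)\approx h^j(X)$.

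The double of $W$ is obtained from $W$ by attaching the same handles in reverse order, now with indices $m-\dim\sigma\geq k+2$. Such a handle has no relative cohomology in dimensions up to $k+1$, so Lemma \ref{local} applies again for $j\leq k$. Let $M$ be the barycentric subdivision of the double.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{system}, Proposition \ref{sparsify} and Theorem \ref{embedding}(2) in turn, followed by Lemma \ref{thicken} if a manifold is wanted. The resulting complex has bounded degree and $n=N^{O(1)}$ vertices. It satisfies $h^j(X)=\Omega(1)$ for $j<k$ and $h^k(X)\approx h(\cS)$. In the satisfiable case $0<h^k(X)=O(1/N)$. This is at most $n^{-\varepsilon}$ for a suitable $\varepsilon>0$ once $N$ exceeds a constant, which we may assume.
\end{proof}

\begin{remark}\label{cone}
The hardness is not caused by torsion. In the proof of Theorem \ref{embedding}(2), add a row $2x_v$ for each column $v$, and take $B$ to be the cone over $G$. A cone has $h^k\geq1$, so Lemma \ref{attach} gives $h^k(B_A)\approx h(A)$. Since $h(A)>0$, the rows now span the full integer lattice. Hence $\widetilde H_j(B_A;\Z)=0$ for $j\leq k$, and the homology of $B_A$ is free. Every simplex except the apex has boundedly many cofaces. This variant does not use Theorem \ref{tower}. It already gives Corollary \ref{nocheeger}(1) for inequalities that depend, as in \cite{SKM}, on the largest number of cofaces of a $k$-simplex.
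\end{remark}

We now consider the chain complex. If every $(m-1)$-simplex has at most two cofaces, then $h_m$ satisfies a Cheeger inequality with a Dirichlet eigenvalue of the dual graph \cite[Appendix A]{SKM}. Three cofaces are too many.

\begin{theorem}\label{boundary}
Fix $m\geq2$. There are $c,\varepsilon>0$ and a polynomial-time algorithm that converts $\psi$ into a pure simplicial $m$-complex $X$ of bounded degree, in which every $(m-1)$-simplex has at most three cofaces, such that $h_m(X)\geq c$ if $\psi$ is unsatisfiable and $0<h_m(X)\leq n^{-\varepsilon}$ otherwise.
\end{theorem}
\begin{proof}
Let $A$ be the matrix given by Lemma \ref{system} and Proposition \ref{sparsify}. For each column $v$ take a triangulated $m$-sphere of bounded size, and remove one open $m$-simplex for each row containing $v$. Choose the removed simplexes so that no two share a vertex or are joined by an edge. Call the result $P_v$. For each row, identify the boundaries of the corresponding holes, of which there are at most three. This gives a simplicial complex $X$.

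For a vector $x$, the chain $\phi_x=\sum_vx_vP_v$ satisfies $\norm{\partial\phi_x}=(m+1)\norm{Ax}$, and $\norm{\phi_x}$ is within a constant factor of $\norm x$. If an $m$-chain $\phi$ is not constant on $P_v$, then $\partial\phi$ contains an interior simplex of $P_v$. So every $\phi$ is within $O(\norm{\partial\phi})$ of some $\phi_x$, and this $x$ has $\norm{Ax}=O(\norm{\partial\phi})$. Hence $h_m(X)\approx h(A)$, and we conclude as before.
\end{proof}

The final result is unconditional. Its gap is the largest possible, since a positive Cheeger number of a bounded-degree complex is $\Omega(1/n)$.

\begin{theorem}\label{isospectral}
Fix $k\geq1$. There are pairs $X,X'$ of simplicial $(k+1)$-complexes of bounded degree, each with $n\to\infty$ vertices, such that
\[ h^0(X),\dots,h^k(X)=\Omega(1),\qquad0<h^k(X')=O(1/n). \]
The two complexes have the same integral homology, and their real cochain complexes are isometrically isomorphic. In particular, their up, down and full Laplacians have the same spectra in every dimension.
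\end{theorem}
\begin{proof}
Let $B$ be the $(k+1)$-skeleton of $Q_t$. At each vertex put a block of four labels, and give each label $u$ two columns $x_{u,0},x_{u,1}$ placed at that vertex. Form triples of labels as follows: take the four triples in each block, and for each edge of $B$ take one triple with two labels at one end and one at the other. For a triple $(u,v,w)$ and $b\in\Z_2$, the \emph{packet of parity $b$} consists of the four rows
\[ x_{u,\alpha}+x_{v,\beta}+x_{w,\gamma},\qquad\alpha+\beta+\gamma=b, \]
placed on the relevant vertex or edge. The matrix $A$ has one packet of each parity for every triple. The matrix $A'$ has these two packets for one special triple, and two packets of parity $0$ for every other triple. Both matrices also have a row $2x_{u,\alpha}$ for each column. Let $X=B_A$ and $X'=B_{A'}$, using the same model $R_e$ for all rows that belong to a given triple.

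Work modulo 2 and write $x_{u,\alpha}=y_u+\alpha z_u$. A packet of parity $b$ vanishes exactly when $z_u=z_v=z_w$ and $y_u+y_v+y_w=bz_u$. So the rows of $A$ inside a block vanish only if $x$ vanishes on that block, and $h(A)\geq1/8$. If $A'x=0$, then $z$ is constant because $B$ is connected. The special triple forces $z=0$, and the blocks then force $y=0$. Thus $h(A')>0$. On the other hand, the vector with $y=0$ and $z=1$ violates only four rows of $A'$, so $h(A')=O(1/n)$. The two matrices have the same shape, and the rows of each span the integer lattice. Lemma \ref{attach} now gives the claims about Cheeger numbers and homology.

Let $U$ be the union of the four pieces $R_e$ of a packet of parity $0$, and let $U_0\subseteq U$ consist of its tree and its six spheres. Swapping the two spheres of an even number of the labels $u,v,w$ defines an action of a group $V\cong\Z_2^2$ on $U$. Let $\chi_u(g)=-1$ if $g$ swaps the spheres of $u$, and $\chi_u(g)=1$ otherwise. Then $\chi_u,\chi_v,\chi_w$ are the three nontrivial characters of $V$. The operator
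\[ \theta=1-\tfrac12\sum_{g\in V}\chi_u(g)\,g \]
on $C^*(U;\R)$ is $-1$ on the $\chi_u$-component and $1$ on the other components. It is orthogonal, commutes with $\delta$, and respects the splitting into cochains supported on $U_0$ and off $U_0$. On $C^*(U_0;\R)$ it acts as the swap of the two spheres of $u$ alone.

A packet of parity $1$ is the same complex $U$ attached through this swap. So applying $\theta$ on $U\setminus U_0$ for each packet whose parity differs in $X$ and $X'$, and the identity everywhere else, gives an isometry $C^*(X';\R)\to C^*(X;\R)$ that commutes with $\delta$.
\end{proof}

\section{Discussion and Open Problems}
Whether $h^k$ is zero can be decided by linear algebra. By Theorem \ref{main}, deciding whether it is nearly zero is intractable, and by Theorem \ref{isospectral} the spectra and the homology together do not determine the answer. Sufficient conditions for expansion remain valuable, but unless $\NP=\coNP$ no efficiently checkable condition covers all expanders.

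For $k=1$ the complexity is determined exactly. The distance from a 1-cochain $f$ to the coboundaries can be approximated within a factor $O(\log n)$ in polynomial time, since this is the deletion problem for equations $g(u)+g(v)=f(uv)$ \cite{GVY}. For large $n$, a cochain attaining $h^1\leq n^{-\varepsilon}$ is therefore a checkable witness that $h^1<c$. So the promise problem of Theorem \ref{main} is $\NP$-complete when $k=1$.

Three questions remain.
\begin{enumerate}
\item \emph{The exponent.} Does Theorem \ref{main} hold for every $\varepsilon<1$? Our reduction gives a small unspecified value.
\item \emph{Low dimensions and balls.} Lemma \ref{thicken} needs $m\geq2k+3$. Is there a Cheeger inequality for $h^1$ on 3-manifolds, or for intermediate $k$ on simplicial balls?
\item \emph{Expanding links.} The links of our complexes need not be expanders. Does the hardness persist among local spectral expanders?
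\end{enumerate}

\appendix
\section{From Linear Systems to Sparse Matrices}
We prove Proposition \ref{sparsify}. Since $h(\cS)$ is a minimum over all nonzero assignments, the values of auxiliary variables must be controlled as well as those of the original ones. All constants here are absolute.

Call a list of linear functionals on a $\Z_2$-space \emph{balanced} if every nonzero vector is nonzero under at least a quarter of them. A space of dimension at most $a$ has a balanced list of length $O(a^2)$. To see this, view $w$ as a polynomial of degree less than $a$, and take the functionals $w\mapsto\Tr(s\,w(t))$, where $s,t$ range over a field of characteristic two with between $2a$ and $4a$ elements.

\begin{definition}
A \emph{tester} for a space $W$ and functionals $\ell_1,\dots,\ell_M$ is a linear system with distinguished one-bit variables $o_1,\dots,o_M$, together with a linear map $E$ from $W$ to its satisfying assignments. We require that $E(w)$ give $o_i$ the value $\ell_i(w)$, and that for every assignment $x$ there be $w\in W$ with
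\[ \wt(x+E(w))+\Pr_i[x(o_i)\neq\ell_i(w)]=O(\rej(x)). \]
\end{definition}

We use two known tests.

\emph{Linearity test} \cite{BLR,BCHKS}. If $f:\Z_2^a\to\Z_2$ satisfies $f(u)+f(v)=f(u+v)$ for all but an $\eta$ fraction of pairs, then $f$ differs from a linear function on at most an $\eta$ fraction of points.

\emph{Low-degree test} \cite{ALMSS,FS}. There are constants $C_0,\eta_0>0$ with the following property. Let $|\F|\geq C_0R^3$, let $f:\F^d\to\F$, and let $f_{z,u}$, for $z,u\in\F^d$, be univariate polynomials of degree at most $R$. If
\[ \Pr_{z,u,t}[f_{z,u}(t)\neq f(z+tu)]\leq\eta\leq\eta_0, \]
then $f$ differs from a polynomial of total degree at most $R$ on at most a $2\eta$ fraction of points.

After adjusting $C_0$ and $\eta_0$, the low-degree test holds for vector-valued $f$ with $4\eta$ in place of $2\eta$. Indeed, each scalar function $\langle\xi,f\rangle$ is $2\eta$-close to a polynomial $P_\xi$. Distinct polynomials agree on at most an $R/|\F|$ fraction of points, so $P_\xi$ is linear in $\xi$, say $P_\xi=\langle\xi,P\rangle$. A point where $f\neq P$ is detected by at least half of all $\xi$.

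\begin{lemma}\label{testers}
Let $\dim W\leq a$, with $a\geq4$. For any $M$ functionals on $W$ there is
\begin{enumerate}
\item a tester of width $1$ and size $(2^aM)^{O(1)}$, and
\item a tester of width $(\log a)^{O(1)}$ and size $(aM)^{O(1)}$.
\end{enumerate}
Each can be constructed in time polynomial in its size bound.
\end{lemma}
\begin{proof}
(1) Use the $o_i$ and a bit $x(\ell)$ for each $\ell\in W^*$, with intended value $\ell(w)$. For uniform $\ell,\ell',i$, test with equal probability that $x(\ell)+x(\ell')=x(\ell+\ell')$ or that $o_i=x(\ell)+x(\ell+\ell_i)$. The linearity test gives $w$ with $x(\ell)=\ell(w)$ for all but an $O(\rej(x))$ fraction of $\ell$. Each queried functional is uniform, so the required bound follows.

(2) \emph{Parameters.} Put $b=\lceil\log_2a\rceil$, $d=\lceil\log a/\log b\rceil$, and
\[ r=db,\qquad R=(d+1)r,\qquad s=1+d(r+1). \]
Let $\F$ be a field of characteristic two whose size is a sufficiently large constant times $(Rs)^3$, up to a factor of two. Then $|\F|=b^{O(1)}$ and $|\F|^d=a^{O(1)}$. Fix $H\subseteq\F$ with $|H|=r+1$.

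The space $\mathcal P$ of polynomials on $\F^d$ of total degree at most $r$ has dimension at least $b^d\geq a$. Embed $W$ in $\mathcal P$ over $\Z_2$, and extend the $\ell_i$ to $\mathcal P$. Append a second list of functionals $\ell_i$, pulled back from a balanced list on $\mathcal P/W$. For these new indices, $o_i$ denotes the constant $0$. A random index $i$ is chosen by picking one of the two lists, and then a member, uniformly.

Restriction to $H^d$ is injective on $\mathcal P$. So for each $i$ there is a polynomial $g_i$, of degree at most $r$ in each variable, with $\ell_i(P)=\Tr\sum_{z\in H^d}g_i(z)P(z)$. Write $z^{j,\xi}$ for $z$ with its $j$-th coordinate replaced by $\xi$. Define $\Pi_i(P)=(P_0,\dots,P_d)$ by $P_d=g_iP$ and
\begin{equation}\label{eq:sumcheck}
P_{j-1}(z)=\sum_{\xi\in H}P_j(z^{j,\xi})\qquad(1\leq j\leq d).
\end{equation}
These polynomials have degree at most $R$, and $P_0$ is a constant of trace $\ell_i(P)$.

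Fix distinct $t_0,\dots,t_s\in\F$. Let $\gamma_{z,u}:\F\to\F^d$ be the curve of degree at most $s$ that passes through $u$ at $t_0$, through $z$ at $t_1$, and through the points $z^{j,\xi}$ with $\xi\in H$ at $t_2,\dots,t_s$. If $t\notin\{t_1,\dots,t_s\}$ and $u$ is uniform, then $\gamma_{z,u}(t)$ is uniform.

\emph{The tester.} Besides the $o_i$, it has the following variables, for all $i$ and all $z,u\in\F^d$.
\begin{center}
\begin{tabular}{lll}
variable & range & value in $E(P)$\\ \hline
$f(z)$ & $\F$ & $P(z)$\\
$f_{z,u}$ & $\F[t]$, degree $\leq r$ & $P(z+tu)$\\
$G_i(z)$ & $\F^{d+1}$ & $\Pi_i(P)(z)$\\
$G_{i,z,u}$ & $\F[t]^{d+1}$, degree $\leq R$ & $\Pi_i(P)(z+tu)$\\
$\Gamma_{i,z,u}$ & $\F[t]^{d+1}$, degree $\leq Rs$ & $\Pi_i(P)(\gamma_{z,u}(t))$
\end{tabular}
\end{center}
Choose a random $i$, uniform $z,u,t$, and one of five constraints:
\begin{enumerate}
\item[(a)] $f_{z,u}(t)=f(z+tu)$;
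\item[(b)] $G_{i,z,u}(t)=G_i(z+tu)$;
\item[(c)] the last coordinate of $G_i(z)$ is $g_i(z)f(z)$;
\item[(d)] $\Gamma_{i,z,u}(t)=G_i(\gamma_{z,u}(t))$, with $t$ uniform outside $\{t_1,\dots,t_s\}$;
\item[(e)] the values of $\Gamma_{i,z,u}$ at $t_1,\dots,t_s$ satisfy \eqref{eq:sumcheck} at $z$, and coordinate $0$ of $\Gamma_{i,z,u}(t_1)$ has trace $o_i$.
\end{enumerate}
The size and width are as claimed, and $E(P)$ satisfies all constraints when $P\in W$.

\emph{Analysis.} Fix an assignment $x$, and let $\eta_i$ be its rejection probability given $i$. Call $i$ \emph{good} if $\eta_i\leq c_0$, for a sufficiently small constant $c_0$. We may assume $\rej(x)<c_0/8$, since otherwise $w=0$ gives the required bound. Then $i$ is bad with probability at most $\rej(x)/c_0<1/8$.

Let $i$ be good. By (a) and (b), $f$ is $O(\eta_i)$-close to some $P\in\mathcal P$, which does not depend on $i$, and $G_i$ is $O(\eta_i)$-close to a vector polynomial $\widehat G_i$ of degree at most $R$. A line or curve variable that is not the corresponding restriction of $P$ or $\widehat G_i$ differs from that restriction at half of the permitted $t$ or more. So by (a), (b) and (d), only an $O(\eta_i)$ fraction of the variables of each kind differ from these restrictions.

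By (c) and (e), the last coordinate of $\widehat G_i$ equals $g_iP$, and $\widehat G_i$ satisfies \eqref{eq:sumcheck}, at all but an $O(\eta_i)$ fraction of points. These are identities between polynomials of degree at most $R$, so they hold everywhere. Thus $\widehat G_i=\Pi_i(P)$. Constraint (e) holds for at least one correct curve variable, so $o_i=\ell_i(P)$.

Fewer than a quarter of the indices in the second list are bad, and $\ell_i(P)=0$ for the good ones. Since that list is balanced on $\mathcal P/W$, we get $P\in W$. Given a good $i$, a random constraint involves a variable on which $x$ and $E(P)$ differ with probability $O(\eta_i)$. Averaging over $i$ and adding the probability of a bad index completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sparsify}]
\emph{Reducing the width.} For each variable $v$ of $\cS$ fix a balanced list on $W_v$, all lists having the same length. Write $\operatorname{code}(x_v)$ for the string of values of these functionals at $x_v$. For each constraint $e$, take a tester $\cT_e$ for $W_e$ whose functionals are the bits of $\operatorname{code}(x_v)$ for all $v\in e$.

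Define a system $\cS'$ whose variables are those of the $\cT_e$ and the bits of one string $y_v$ for each $v$. To choose a constraint, first choose $e$ with probability $p_e$. With probability $1/2$, choose a constraint of $\cT_e$. Otherwise, require that a uniform distinguished variable of $\cT_e$ equal the corresponding bit of the corresponding $y_v$. We claim that $h(\cS')\approx h(\cS)$.

Given an assignment $x$ of $\cS$, put $y_v=\operatorname{code}(x_v)$. Assign $E(x|_e)$ to $\cT_e$ if $x$ satisfies $e$, and zero otherwise. The resulting assignment $x'$ has $\rej(x')\leq\rej(x)$ and $\wt(x')\geq\wt(x)/24$. So $h(\cS')\leq24h(\cS)$.

Conversely, let $x'$ be any assignment of $\cS'$, and let $\eta_e$ be its rejection probability given $e$. Choose $x_v$ with $\operatorname{code}(x_v)$ nearest to $y_v$, and let $w_e\in W_e$ be supplied by the tester. For $v\in e$, the strings $y_v$ and $\operatorname{code}(w_e(v))$ differ in an $O(\eta_e)$ fraction of places. If $\eta_e$ is below a small constant, this fraction is less than $1/8$, and so $x|_e=w_e$. The remaining $e$ have total probability $O(\rej(x'))$, whence $\rej(x)=O(\rej(x'))$. If $x|_e=w_e=0$, then the weight of $x'$ given $e$ is $O(\eta_e)$. Therefore, when $h(\cS)>0$,
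\[ \wt(x')\leq\wt(x)+O(\rej(x'))=O\big(\rej(x')/h(\cS)\big). \]
This proves the claim.

Starting from a system of size $a$, apply this step twice with the testers of Lemma \ref{testers}(2). The size remains polynomial, and the width becomes $(\log\log a)^{O(1)}$. One more application, with Lemma \ref{testers}(1), gives width $1$ and polynomial size.

\emph{Reducing the degree.} Now let $\cS$ have width $1$ and size $a$. Take $\lceil ap_e\rceil\leq2ap_e$ copies of each constraint $e$. The matrix $A$ has one column for each occurrence of a variable in a copy. Each copy contributes at most three rows, namely equations defining $W_e$. On the occurrences of each variable, put a graph of bounded degree with Cheeger number $\Omega(1)$. Such graphs can be constructed in polynomial time on any number of vertices \cite[Section 2]{dinur}. Add a row for each edge, equal to the sum of its two ends. Then $A$ is sparse, with at most three ones in each row.

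Copying an assignment $x$ to all occurrences gives a vector $\xi$ with $\norm{A\xi}\leq6a\rej(x)$ and $\norm\xi\geq a\wt(x)$. Conversely, given any $\xi$, let $x_v$ be the majority value on the occurrences of $v$. By expansion, only $O(\norm{A\xi})$ entries of $\xi$ differ from the majority. Hence $a\rej(x)=O(\norm{A\xi})$ and $\norm\xi\leq6a\wt(x)+O(\norm{A\xi})$. Together these give $h(A)\approx h(\cS)$.
\end{proof}

\end{document}
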